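\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\title{Locally testable affine-invariant codes need not be single-orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaufman and Sudan proved that a linear code of functions $\F_{q^n}\to\F_q$ is locally testable if it is defined by the affine images of one local constraint. Whether every locally testable affine-invariant linear code has such a single-orbit characterization has been a central question in the classification of these codes. We answer it in the negative.
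\begin{enumerate}
\item[(i)] Over every finite field $\F_q$, we construct affine-invariant codes of cubic polynomials that are testable with a constant number of queries and constant soundness, but whose single-orbit characterizations have unbounded locality. For binary codes, $176$ queries suffice.
\item[(ii)] The lower bound follows from a theorem about groups: there is no fixed dimension in which the relation $x+y=z$ of every finite abelian group is the zero set of a trilinear map, even if the field may depend on the group.
\item[(iii)] As a by-product, for prime $n$ we obtain testable codes that are not the sum of a Reed--Muller code and a sparse code.
\end{enumerate}
\end{abstract}

\section{Introduction}

Local tests for algebraic properties, beginning with linearity \cite{BLR93} and low degree \cite{RS96,AKKLR05,KR06}, are basic tools in coding theory and in the construction of probabilistically checkable proofs. Kaufman and Sudan \cite{KS08} traced the success of these tests to invariance under affine maps of the domain, and began a program to determine which invariant properties are testable. See the survey by Sudan \cite{Sud10}.

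For functions on a vector space over a fixed prime field, higher-order Fourier analysis has provided the answer: a constant number of queries suffices exactly for the locally characterized properties \cite{BFHHL13,TZ22}. When the domain is a growing field, the group of affine maps is much smaller, and no characterization is known even for linear codes. Bhattacharyya and Bhowmick \cite{BB15} proposed studying functions over extension fields through their traces, as polynomials of bounded additive degree over the ground field. In this work we refute the main candidate for a characterization.

\subsection{Results}

Throughout, $\F=\F_q$ is a fixed finite field of characteristic $p$, and $\K=\F_{q^n}$ with $n$ growing. A \emph{code} is an $\F$-linear space $\cC$ of functions $\K\to\F$. It is \emph{affine-invariant} if $f\in\cC$ implies that $x\mapsto f(ax+b)$ is in $\cC$ for all $a\in\K^*$ and $b\in\K$. The Reed--Muller code $\RM(d)$ consists of the functions that are polynomials of total degree at most $d$ when $\K$ is identified with $\F^n$. We write $\dist$ for normalized Hamming distance.

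\subsubsection{Testability and single-orbit characterizations}

\begin{define}[Testability]
A code $\cC$ is \emph{$(Q,\eps)$-locally testable} if some randomized algorithm making at most $Q$ queries to $f:\K\to\F$ accepts every $f\in\cC$ with probability $1$, and rejects every $f$ with probability at least $\eps\cdot\dist(f,\cC)$.
\end{define}

\begin{define}[Single orbit]
A code $\cC$ is \emph{$t$-single-orbit characterized} if there are points $\alpha_1,\dots,\alpha_t\in\K$ and a subspace $V\subseteq\F^t$ such that
\[
f\in\cC\iff (f(a\alpha_1+b),\dots,f(a\alpha_t+b))\in V\ \text{ for all } a\in\K^*,\ b\in\K .
\]
\end{define}

A bounded number of orbits of local constraints can be merged into one, by listing all of their points. So the definition captures the codes described by boundedly many local constraints together with affine invariance.

Kaufman and Sudan \cite{KS08} proved that every $t$-single-orbit characterized code is $(t,\Omega(1/t^2))$-locally testable. Weaker hypotheses do not suffice. Grigorescu, Kaufman and Sudan \cite{GKS08} gave a non-testable affine-invariant code that satisfies a local constraint, and Ben-Sasson, Maatouk, Shpilka and Sudan \cite{BMSS11} gave one that is characterized by local constraints.

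On the other hand, the known testable codes all turned out to be single-orbit. This was shown for Reed--Muller codes by Ben-Sasson, Grigorescu, Maatouk, Shpilka and Sudan \cite{BGMSS11}, and for \emph{sparse} codes, those of dimension $O(n)$, in the sequence of works \cite{GKS12,KL11,BRS12}. Single-orbit codes are also closed under sums, intersections and lifts \cite{BMSS11,BGMSS11}. Guo and Sudan \cite{GS12} proved that testable codes have the same three closure properties, and singled out the following question as central.

\begin{question}[see \cite{GS12,BGMSS11}]\label{q:main}
Given $\F$, $Q$ and $\eps>0$, is there a $t$ such that every $(Q,\eps)$-locally testable affine-invariant code is $t$-single-orbit characterized?
\end{question}

Our main result is that the answer is no, over every finite field.

\begin{thm}[Main result]\label{thm:main}
For every finite field $\F$ there are constants $Q$ and $\eps>0$ with the following property. For every $t$ there are infinitely many $n$ and affine-invariant codes
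\[
\RM(2)\subseteq\cC\subseteq\RM(3)
\]
on $\F_{q^n}$ that are $(Q,\eps)$-locally testable and are not $t$-single-orbit characterized. For $\F=\F_2$ one can take $Q=176$.
\end{thm}

The lower bound holds even for constraints given by linear forms in any number of variables (Definition~\ref{def:formal}). It rests on the following theorem, which does not mention codes.

\begin{define}[Representation]
A \emph{$d$-dimensional representation of addition} in an abelian group $G$, over a field $\LL$, consists of arbitrary maps $\alpha,\beta,\gamma:G\to\LL^d$ and a trilinear map $T$ from $(\LL^d)^3$ to some $\LL$-vector space, such that for all $x,y,z\in G$,
\[
T(\alpha(x),\beta(y),\gamma(z))=0\iff x+y=z .
\]
\end{define}

\begin{thm}\label{thm:group}
For every $d\ge1$ and every prime $p$, there is a finite abelian group $G$ of order coprime to $p$ whose addition has no $d$-dimensional representation over any field.
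\end{thm}

\begin{remark}
Our proof of Theorem~\ref{thm:group} uses the density Hales--Jewett theorem, so the lower bound on $t$ grows extremely slowly with $n$. Also, the values of $n$ in Theorem~\ref{thm:main} have many prime factors. We leave open the true rate of growth, and Question~\ref{q:main} restricted to prime $n$.
\end{remark}

\subsubsection{Extensions of prime degree}

When $n$ is prime, $\K$ has no intermediate subfields, and the broadest family of testable codes described in \cite{BGMSS11} consists of the sums of a Reed--Muller code and a sparse code. Our tester shows that this family is not exhaustive.

\begin{thm}\label{thm:prime}
For every finite field $\F$ there are constants $Q$ and $\eps>0$ such that for every $n\ge7$, some $(Q,\eps)$-locally testable affine-invariant code $\cC$ on $\F_{q^n}$ has the following property: if $\cC=\RM(d)+\cC'$, then $\dim\cC'\ge n(n-4)$.
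\end{thm}

\subsection{Our Techniques}

\subsubsection{New Ingredients}

Like \cite{BB15}, we use additive derivatives to see the structure over $\F$, and use traces and a dual basis to pass between $\F$ and $\K$. We need none of the theorems of that paper. The third derivative of a cubic $f:\K\to\F$ is an $\F$-trilinear form. Expanding it in powers of the Frobenius map gives coefficients indexed by $\Z_n^3$, and multiplication in $\K$ acts diagonally on them. Hence every set $S\subseteq\Z_n^3$ defines an affine-invariant code.

A single-orbit characterization forces the relevant triples of $S$ to be the zero set of \emph{one} trilinear map of bounded dimension. For a tester, a \emph{distribution} over such maps is enough, provided each triple outside $S$ is detected with constant probability. The relation $x+y=z$ separates the two requirements. The equation $\chi(x)\chi(y)=\chi(z)$, for a random character $\chi$, detects each violation with probability at least $1/2$. By Theorem~\ref{thm:group}, no single system of bounded dimension detects them all.

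The difficulty in Theorem~\ref{thm:group} is that a representation only \emph{recognizes} sums. The equation $T(\alpha(x),\beta(y),\cdot)=0$ may have many solutions that encode no group element, so we cannot solve it repeatedly. We first pass to a subgroup and a new encoding in which sums can be \emph{computed}. This step samples a few translates, an idea we take from Croot and Sisask \cite{CS10}. We then show that all multiples $mh$ can be computed from a list of coordinates of $h$ whose length does not depend on $m$. In a group with many large primary components, these multiples give more independent functions than a bounded number of coordinates can support.

The argument is modeled on the reconstruction of algebraic groups from partial group laws, due to Weil \cite{Wei55}, and on its model-theoretic descendants (see \cite{CPS21}). Its final dimension count is a finite analogue of Walsberg's result that trace definability preserves finiteness of Morley rank \cite{Wal25}. In that setting every definable relation is assumed to be represented, whereas we are given only $x+y=z$. For two-variable relations, the analogous complexity measure is support rank; see \cite{GHIS25}.

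\subsubsection{The separating codes}

As in \cite{BMSS11}, we let $n$ have many prime factors and work with the corresponding subfields. We assign three primes to each element of $G$, so that certain triples in $\Z_n^3$ encode triples of group elements. The linear disjointness of the subfields lets us evaluate $\chi(x)\chi(y)-\chi(z)$ with a constant number of third derivatives. In the spirit of \cite{GS12}, the tester combines these derivatives with a test for the ambient Reed--Muller code.

\section{Preliminaries}

Let $[m]=\{1,\dots,m\}$ and $\Z_n=\Z/n\Z$. Let $\sigma(x)=x^q$ be the Frobenius automorphism of $\K$, and let $\Tr=\sum_{i\in\Z_n}\sigma^i$ be the trace to $\F$. Functions on $\K$ are applied to vectors coordinatewise, and $*$ denotes the coordinatewise product. A \emph{line} is a one-dimensional subspace.

\begin{prop}[Dual basis]\label{prop:dual}
Let $V\subseteq\F^t$ be a subspace and let $V_\K\subseteq\K^t$ be its $\K$-span. A vector $y\in\K^t$ lies in $V_\K$ if and only if $\Tr(cy)\in V$ for all $c\in\K$.
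\end{prop}
\begin{proof}
If $y=\sum_s c_sv_s$ with $v_s\in V$, then $\Tr(cy)=\sum_s\Tr(cc_s)v_s\in V$. Conversely, if $(a_s)$ and $(b_s)$ are dual bases of $\K$ over $\F$, then $y=\sum_s b_s\Tr(a_sy)$.
\end{proof}

\subsection{Linear forms and characterizations}

\begin{define}[Formal characterization \cite{KS08}]\label{def:formal}
A code $\cC$ is \emph{$t$-formally characterized} if there are $\K$-linear forms $L_1,\dots,L_t:\K^m\to\K$, for some $m$, and a subspace $V\subseteq\F^t$ such that
\[
f\in\cC\iff(f(L_1(X)),\dots,f(L_t(X)))\in V\ \text{ for all } X\in\K^m .
\]
\end{define}

A $t$-single-orbit characterized code that contains the constants is $t$-formally characterized. Indeed, take $L_\nu(a,b)=\alpha_\nu a+b$. The additional case $a=0$ produces only constant vectors, and these lie in $V$.

\subsection{Polynomials, Degrees and Derivatives}

The maps $\sigma^i$, $i\in\Z_n$, form a $\K$-basis of the $\F$-linear maps $\K\to\K$. Consequently every $\F$-trilinear map $\K^3\to\K$ is a unique $\K$-linear combination of the maps $\sigma^i(u)\sigma^j(v)\sigma^k(w)$.

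Write $D_hf(x)=f(x+h)-f(x)$. Three derivatives annihilate any product of at most two $\F$-linear maps, and for $\F$-linear $\phi_1,\phi_2,\phi_3:\K\to\K$,
\begin{equation}\label{eq:perm}
D_uD_vD_w(\phi_1\phi_2\phi_3)=\sum_{\pi}\phi_{\pi(1)}(u)\,\phi_{\pi(2)}(v)\,\phi_{\pi(3)}(w),
\end{equation}
where $\pi$ ranges over the permutations of $[3]$. So for $f\in\RM(3)$, the value $D_uD_vD_wf(x)$ does not depend on $x$ and is $\F$-trilinear in $(u,v,w)$. Define $\hat f:\Z_n^3\to\K$ by
\begin{equation}\label{eq:hat}
D_uD_vD_wf(x)=\sum_{i,j,k\in\Z_n}\hat f(i,j,k)\,\sigma^i(u)\sigma^j(v)\sigma^k(w).
\end{equation}

\begin{define}
For $S\subseteq\Z_n^3$, let $\cC(S)=\{f\in\RM(3):\hat f\text{ vanishes outside }S\}$.
\end{define}

This is a linear space containing $\RM(2)$. It is affine-invariant, because replacing $f(x)$ by $f(ax+b)$ multiplies $\hat f(i,j,k)$ by $\sigma^i(a)\sigma^j(a)\sigma^k(a)$. We call $S$ \emph{shift-invariant} if $S+(1,1,1)=S$.

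For distinct $i,j,k\in\Z_n$, let $M_{ijk}(x)=\sigma^i(x)\sigma^j(x)\sigma^k(x)$. For $c\in\K$, the function $f=\Tr(cM_{ijk})=\sum_s\sigma^s(c)M_{i+s,j+s,k+s}$ lies in $\RM(3)$, and \eqref{eq:perm} gives
\begin{equation}\label{eq:monomial}
\hat f(i',j',k')=\sum_{s\,:\,\{i+s,\,j+s,\,k+s\}=\{i',j',k'\}}\sigma^s(c).
\end{equation}

\begin{lem}\label{lem:monomial}
Let $S$ be shift-invariant and let $i,j,k$ be distinct. Then $\Tr(cM_{ijk})\in\cC(S)$ for all $c\in\K$ if and only if all six orderings of $(i,j,k)$ lie in $S$.
\end{lem}
\begin{proof}
By \eqref{eq:monomial}, $\hat f$ is supported on shifts of these orderings, which proves sufficiency. If $(i',j',k')$ is one of the orderings, the sum in \eqref{eq:monomial} includes $s=0$. It is then nonzero for some $c$, since the maps $\sigma^s$ are linearly independent. This proves necessity.
\end{proof}

\subsection{Low-degree testing and combinatorial subspaces}

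We use two results from the literature.

\begin{thm}[\cite{KR06}]\label{thm:KR}
The code $\RM(3)$ is $(Q_0,\eps_0)$-locally testable, where $Q_0=q^{\lceil4/(q-q/p)\rceil}$ and $\eps_0\in(0,1]$ depends only on $q$.
\end{thm}

An \emph{$r_0$-dimensional combinatorial subspace} of $\Sigma^r$ is specified by disjoint nonempty blocks $I_1,\dots,I_{r_0}\subseteq[r]$ and a fixed letter at each remaining position. It consists of all words that have these fixed letters and are constant on each block.

\begin{thm}[Multidimensional density Hales--Jewett theorem \cite{FK91,Pol12}]\label{thm:DHJ}
For every finite alphabet $\Sigma$, every $r_0\ge1$ and every $\eta>0$, there is an $r$ such that each subset of $\Sigma^r$ of density at least $\eta$ contains an $r_0$-dimensional combinatorial subspace.
\end{thm}

\section{New Tools}

\subsection{Testing with random checks}

A \emph{check of size $R$} is a function $\omega:\Z_n^3\to\K$ presented in the form
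\[
\omega(i,j,k)=\sum_{\nu=1}^R\sigma^i(a_\nu)\sigma^j(b_\nu)\sigma^k(c_\nu),\qquad a_\nu,b_\nu,c_\nu\in\K .
\]
Sums, differences and products of checks are checks. Sizes add under the first two operations and multiply under the third.

\begin{lem}\label{lem:tester}
Let $S\subseteq\Z_n^3$ and $R\ge1$. Suppose there is a distribution on lists of checks, each list having total size at most $R$, such that:
\begin{enumerate}
\item every check in every list vanishes on $S$;
\item for each $\tau\notin S$, with probability at least $1/2$ some check in the list is nonzero at $\tau$.
\end{enumerate}
Then $\cC(S)$ is $(Q_0+8R,\ \eps_0/(256R))$-locally testable.
\end{lem}

\begin{proof}
The tester first runs the test of Theorem~\ref{thm:KR}. In a second stage, it samples a list and independent uniform $x,u,v,w\in\K$, and for each check in the list it verifies that
\begin{equation}\label{eq:test}
\sum_\nu D_{ua_\nu}D_{vb_\nu}D_{wc_\nu}f(x)=0 .
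\end{equation}
The second stage makes at most $8R$ queries. Conditioned on everything except $x$, each query is uniform in $\K$.

For $g\in\RM(3)$, equation \eqref{eq:hat} shows that the left side of \eqref{eq:test}, with $g$ in place of $f$, equals
\begin{equation}\label{eq:product}
\sum_{i,j,k}\hat g(i,j,k)\,\omega(i,j,k)\,\sigma^i(u)\sigma^j(v)\sigma^k(w).
\end{equation}
This vanishes if $g\in\cC(S)$, so codewords are always accepted. If $g\notin\cC(S)$, fix $\tau\notin S$ with $\hat g(\tau)\ne0$. With probability at least $1/2$ the list has a check with $\omega(\tau)\ne0$, and then \eqref{eq:product} is a nonzero $\F$-valued trilinear form. Such a form is nonzero at a random point with probability at least $(1-1/q)^3\ge1/8$. So the second stage rejects $g$ with probability at least $1/16$.

Now let $f$ be arbitrary, let $g\in\RM(3)$ be closest to $f$, and put $\rho=\dist(f,g)$. If $g\in\cC(S)$, the first stage rejects with probability at least $\eps_0\rho=\eps_0\,\dist(f,\cC(S))$. If $\rho>1/(256R)$, it rejects with probability at least $\eps_0/(256R)$. In the remaining case, the second stage rejects $f$ with probability at least $1/16-8R\rho\ge1/32$.
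\end{proof}

\subsection{Representations of addition}

In this subsection we prove Theorem~\ref{thm:group}. The field $\LL$ is arbitrary, and no constant depends on it.

\begin{define}[Addition scheme]
An \emph{addition scheme of width $M$} on an abelian group $H$ consists of maps $\Phi,\Psi:H\to\LL^M$, a bilinear map $B:\LL^M\times\LL^M\to\LL^M$, and an injective map $c$ from $H$ to the lines of $\LL^M$, such that
\[
B(\Phi(u),\Psi(v))\ \text{ spans }\ c(u+v)\qquad\text{for all }u,v\in H .
\]
In particular, these vectors are never zero.
\end{define}

Our first lemma turns a representation into an addition scheme. It is important that the width depends only on $d$.

\begin{lem}\label{lem:scheme}
Let $d,r_0\ge1$ and let $A$ be a nontrivial finite abelian group. There is an $r$ such that, if addition in $A^r$ has a $d$-dimensional representation over $\LL$, then $A^{r_0}$ has an addition scheme of width $(2d)^{d^2}$ over $\LL$.
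\end{lem}

\begin{proof}
Put $\Delta=d^2$ and $\eta=2^{-\Delta^2}/\Delta$. Take $r$ from Theorem~\ref{thm:DHJ} for the alphabet $A\times A$ and the parameters $r_0,\eta$. Let $G=A^r$, and let $(\alpha,\beta,\gamma,T)$ be a representation.

For $z\in G$, let $E_z\subseteq\LL^d\otimes\LL^d$ be the kernel of the linear map induced by $T(\cdot,\cdot,\gamma(z))$, and let $w_z(y)=\alpha(y)\otimes\beta(z-y)$. Then
\begin{equation}\label{eq:separate}
w_z(y)\in E_{z'}\iff z=z' .
\end{equation}
Since $|G|>1$, it follows that $w_z(y)\ne0$. Let $\mu_z$ be the distribution of $w_z(y)$ for uniform $y\in G$.

Call a subspace $W\subseteq E_z$ \emph{heavy} if $\mu_z(W)\ge2^{\dim W-\Delta}$. The space $E_z$ is heavy and $\{0\}$ is not. Choose a heavy subspace $W_z$ of least dimension, and call this dimension $e(z)\in[\Delta]$. As $W_z$ contains some $w_z(y)$, equation \eqref{eq:separate} shows that $z\mapsto W_z$ is injective. By minimality, every proper subspace $W'$ of $W_z$ satisfies
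\[
\mu_z(W_z\setminus W')\ge2^{e(z)-\Delta}-2^{e(z)-1-\Delta}\ge2^{-\Delta}.
\]
Hence $e(z)$ independent samples from $\mu_z$ form a basis of $W_z$ with probability at least $2^{-\Delta^2}$.

Choose $e$ such that $e(z)=e$ for at least a $1/\Delta$ fraction of $z\in G$. For fixed $x,h\in G$ and uniform $y$, the vector $\alpha(x+y)\otimes\beta(h-y)$ has distribution $\mu_{x+h}$. By averaging, we can therefore fix $y_1,\dots,y_e\in G$ such that the set of pairs $(x,h)$ for which
\begin{equation}\label{eq:basis}
\alpha(x+y_i)\otimes\beta(h-y_i),\quad i\in[e],\qquad\text{form a basis of }W_{x+h}
\end{equation}
has density at least $\eta$ in $G\times G=(A\times A)^r$.

By Theorem~\ref{thm:DHJ}, this set contains a combinatorial subspace of dimension $r_0$. Let $H=A^{r_0}$, and let $\iota:H\to G$ be the injective homomorphism that repeats the $j$th coordinate on the block $I_j$ and is zero off the blocks. The combinatorial subspace has the form $\{(x_0+\iota(u),\,h_0+\iota(v)):u,v\in H\}$. Define
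\[
\Phi(u)=\bigotimes_{i=1}^e\alpha(x_0+\iota(u)+y_i),\qquad
\Psi(v)=\bigotimes_{i=1}^e\beta(h_0+\iota(v)-y_i),\qquad
c(u)={\textstyle\bigwedge^e}\,W_{x_0+h_0+\iota(u)} .
\]
Let $B$ be the bilinear map with
\[
B(a_1\otimes\dots\otimes a_e,\ b_1\otimes\dots\otimes b_e)=(a_1\otimes b_1)\wedge\dots\wedge(a_e\otimes b_e).
\]
By \eqref{eq:basis}, each $c(u)$ is a line and $B(\Phi(u),\Psi(v))$ spans $c(u+v)$. Distinct $e$-dimensional subspaces have distinct $e$th exterior powers, so $c$ is injective. The spaces involved have dimensions $d^e$ and $\binom{\Delta}{e}$, both at most $(2d)^\Delta$, and we pad with zero coordinates.
\end{proof}

The output $c(u+v)$ of a scheme is not in the format of its inputs. The next lemma shows that the scheme can nevertheless be iterated, with a fixed number of variables.

\begin{lem}\label{lem:multiples}
Let $M\ge1$ and $J=M^2+1$. There are constants $C_0,C_1,\dots$, depending only on $M$, with the following property. Given an addition scheme of width $M$ on $H$, there is a map $\Theta:H\to\LL^{MJ}$ such that for every $m\ge0$, the group $H$ can be partitioned into at most $C_m$ parts, and each part $X$ has a polynomial map $P:\LL^{MJ}\to\LL^M$ of degree at most $C_m$ with
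\[
P(\Theta(h))\ \text{ spanning }\ c(mh)\qquad\text{for all }h\in X .
\]
\end{lem}

\begin{proof}
Choose $v_1=0,v_2,\dots,v_J\in H$, with repetitions allowed, so that the tensors $\Psi(v_j)\otimes\Psi(v_j)$ span the same space as all the tensors $\Psi(v)\otimes\Psi(v)$, $v\in H$. Put $\Theta(h)=(\Psi(h+v_j))_{j\in[J]}$. For $u\in H$, define the subspace
\[
\cL_u=\{\xi\in\LL^M:\ B(\xi,\Psi(v_j))\in c(u+v_j)\text{ for all }j\in[J]\}.
\]
It contains $\Phi(u)$. We claim that
\begin{equation}\label{eq:predict}
B(\cL_u,\Psi(v))=c(u+v)\qquad\text{for all }u,v\in H .
\end{equation}
Indeed, fix $\xi\in\cL_u$. The linear map $\psi\otimes\psi'\mapsto B(\xi,\psi)\wedge B(\Phi(u),\psi')$ vanishes on each $\Psi(v_j)\otimes\Psi(v_j)$, and therefore on $\Psi(v)\otimes\Psi(v)$. Since $B(\Phi(u),\Psi(v))$ spans $c(u+v)$, we get $B(\xi,\Psi(v))\in c(u+v)$. Taking $\xi=\Phi(u)$ gives equality in \eqref{eq:predict}.

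We now prove a stronger statement by induction on $m$: each part $X$ has polynomial maps $P_1,\dots,P_J$ of degree at most $C_m$ such that $P_j(\Theta(h))$ spans $c(mh+v_j)$ for all $h\in X$ and $j\in[J]$. The lemma is the case $j=1$. For $m=0$, one part and constant maps suffice.

Suppose $X$ and $P_1,\dots,P_J$ are given for $m$. For $\theta=(\theta_1,\dots,\theta_J)\in(\LL^M)^J$, let $Z(\theta)$ be the matrix of the linear map
\[
\xi\longmapsto\big(B(\xi,\Psi(v_j))\wedge P_j(\theta)\big)_{j\in[J]} .
\]
It has $M$ columns and at most $JM^2$ rows, and its entries are polynomials in $\theta$ of degree at most $C_m$. For $h\in X$, the kernel of $Z(\Theta(h))$ is $\cL_{mh}$.

Split $X$ according to the position of a largest nonsingular square submatrix of $Z(\Theta(h))$, allowing the empty submatrix. On a piece where this submatrix has size $\rho$, Cramer's rule gives a basis of the kernel whose coordinates are zero or fixed signed $\rho\times\rho$ minors. Thus there are polynomial maps $\xi_1,\dots,\xi_{M-\rho}$ of degree at most $MC_m$ whose values at $\Theta(h)$ form a basis of $\cL_{mh}$ throughout the piece.

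Apply \eqref{eq:predict} with $u=mh$ and $v=h+v_j$. For each $j$ there is an index $a_j$ such that
\[
B\big(\xi_{a_j}(\Theta(h)),\Psi(h+v_j)\big)\ \text{ spans }\ c((m+1)h+v_j).
\]
Split the piece once more according to $(a_1,\dots,a_J)$. The maps $P'_j(\theta)=B(\xi_{a_j}(\theta),\theta_j)$ then have the required property for $m+1$. Their degrees are at most $MC_m+1$, and the number of parts has grown by a factor of at most $2^{JM^2+M}M^J$.
\end{proof}

\begin{lem}\label{lem:count}
For every $M\ge1$ and every prime $p$, there are a nontrivial cyclic group $A$ of order coprime to $p$ and an integer $r_0$ such that $A^{r_0}$ has no addition scheme of width $M$ over any field.
\end{lem}

\begin{proof}
Let $J=M^2+1$ and $s=MJ+1$. Choose distinct primes $p_1,\dots,p_s$ other than $p$, and let $A=\Z_{p_1\cdots p_s}$. Choose positive integers $m_i$ with $m_i\equiv1\pmod{p_i}$ and $m_i\equiv0\pmod{p_{i'}}$ for $i'\ne i$. Put $C=\prod_iC_{m_i}$, with the constants of Lemma~\ref{lem:multiples}. Finally, choose $N$ and then $r_0$ so that
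\begin{equation}\label{eq:N}
N^s>C\,(CsN+1)^{s-1}\qquad\text{and}\qquad 2^{r_0}\ge N .
\end{equation}

Suppose $H=A^{r_0}$ has a scheme of width $M$. Write $H=H_1\oplus\dots\oplus H_s$ with $H_i\cong\Z_{p_i}^{r_0}$. The $i$th component of $h\in H$ is $h_i=m_ih$. Take the largest part of the common refinement of the partitions in Lemma~\ref{lem:multiples} for $m_1,\dots,m_s$. This is a set $X\subseteq H$ of density at least $1/C$, with polynomial maps $P^{(1)},\dots,P^{(s)}$ of degree at most $C$ in $s-1$ variables, such that $P^{(i)}(\Theta(h))$ spans $c(h_i)$ for all $h\in X$.

By averaging over random choices, there are $N$-element sets $Y_i\subseteq H_i$ for which $X'=X\cap(Y_1\times\dots\times Y_s)$ has at least $N^s/C$ elements. For distinct $a,b\in H$, the lines $c(a)$ and $c(b)$ differ. So there is a linear functional $\lambda_{a,b}$ that vanishes on $c(b)$ but not on $c(a)$. For $h\in X'$, define the polynomial
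\[
F_h(\theta)=\prod_{i=1}^s\ \prod_{b\in Y_i\setminus\{h_i\}}\lambda_{h_i,b}\big(P^{(i)}(\theta)\big).
\]
Then $F_h(\Theta(h))\ne0$. If $h'\in X'$ differs from $h$ in component $i$, the factor with $b=h'_i$ shows that $F_h(\Theta(h'))=0$. The polynomials $F_h$ are therefore linearly independent. They have degree at most $CsN$ in $s-1$ variables, so $N^s/C\le(CsN+1)^{s-1}$. This contradicts \eqref{eq:N}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Take $A$ and $r_0$ from Lemma~\ref{lem:count} with $M=(2d)^{d^2}$, and then take $r$ from Lemma~\ref{lem:scheme}. The group $G=A^r$ has the required property.
\end{proof}

\section{A testable code with no single-orbit characterization}

Our codes contain the constants, so the following statement implies Theorem~\ref{thm:main}. Note that $Q_0=16$ when $q=2$.

\medskip\noindent
\textbf{Theorem~\ref{thm:main} (Restated, in stronger form).}
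\emph{For every $t$ there are infinitely many $n$ and sets $S\subseteq\Z_n^3$ such that $\cC(S)$ is $(Q_0+160,\ \eps_0/5120)$-locally testable and is not $t$-formally characterized.}

\medskip
Let $G$ be the group given by Theorem~\ref{thm:group} for $d=t^2$ and $p=\mathrm{char}(\F)$. Choose $n_0$ such that $|G|$ divides $q^{n_0}-1$. For each $w\in G\times[3]$ choose a prime $\ell_w$, so that these primes are distinct and do not divide $qn_0$. There are infinitely many such choices. Put
\[
n=n_0\prod_{w\in G\times[3]}\ell_w .
\]
For $a\in[3]$ and $i,j\in\Z_n$, let
\[
X_a(i,j)=\{x\in G:\ i\not\equiv j\pmod{\ell_{x,a}}\}.
\]
Define $S$ to be the set of triples $(i,j,k)\in\Z_n^3$ satisfying:
\begin{itemize}
\item[(S1)] $i\equiv j\equiv k\pmod{n_0}$;
\item[(S2)] $x+y=z$ for all $x\in X_1(i,j)$, $y\in X_2(j,k)$ and $z\in X_3(k,i)$.
\end{itemize}
Both conditions depend only on differences, so $S$ is shift-invariant.

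\begin{claim}\label{clm:test}
The code $\cC(S)$ is $(Q_0+160,\ \eps_0/5120)$-locally testable.
\end{claim}

\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:tester} with $R=20$.

Let $\K_0$ and $\K_w$ be the subfields of $\K$ of degrees $n_0$ and $\ell_w$ over $\F$, and fix generators $\zeta_0$ and $\zeta_w$ of these extensions. The degrees are pairwise coprime, so multiplication gives an isomorphism
\begin{equation}\label{eq:tensor}
\K_0\otimes_\F\bigotimes_w\K_w\cong\K .
\end{equation}
Every list will contain the two checks $\sigma^i(\zeta_0)-\sigma^j(\zeta_0)$ and $\sigma^j(\zeta_0)-\sigma^k(\zeta_0)$, each of size $2$. They both vanish exactly when (S1) holds.

The third check is random. By the choice of $n_0$, the homomorphisms $\chi:G\to\K_0^*$ separate the elements of $G$. Choose $\chi$ uniformly, and write $\mathbf 1$ for the trivial homomorphism. Put
\[
U_a^\chi=\sum_{x\in G}\chi(x)\,\zeta_{x,a},\qquad
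\partial_a^\chi(i,j)=\sigma^i(U_a^\chi)-\sigma^j(U_a^\chi),
\]
and
\[
\omega_\chi(i,j,k)=\partial_1^\chi(i,j)\,\partial_2^\chi(j,k)\,\partial_3^{\mathbf 1}(k,i)
-\partial_1^{\mathbf 1}(i,j)\,\partial_2^{\mathbf 1}(j,k)\,\partial_3^\chi(k,i).
\]
This is a check of size $16$, so the list has total size $20$.

Fix $(i,j,k)$ satisfying (S1), and set
\[
\delta_{x,1}=\sigma^i(\zeta_{x,1})-\sigma^j(\zeta_{x,1}),\quad
\delta_{y,2}=\sigma^j(\zeta_{y,2})-\sigma^k(\zeta_{y,2}),\quad
\delta_{z,3}=\sigma^k(\zeta_{z,3})-\sigma^i(\zeta_{z,3}).
\]
These are nonzero exactly when $x\in X_1(i,j)$, $y\in X_2(j,k)$ and $z\in X_3(k,i)$, respectively. By (S1), the maps $\sigma^i,\sigma^j,\sigma^k$ agree on $\K_0$. Hence
\begin{equation}\label{eq:expand}
\omega_\chi(i,j,k)=\sum_{x\in X_1(i,j)}\ \sum_{y\in X_2(j,k)}\ \sum_{z\in X_3(k,i)}
\sigma^i\big(\chi(x+y)-\chi(z)\big)\,\delta_{x,1}\delta_{y,2}\delta_{z,3}.
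\end{equation}
If (S2) holds, every term vanishes. So all three checks vanish on $S$.

Next, each $\delta_w\in\K_w$ has trace zero from $\K_w$ to $\F$, while a nonzero $b\in\F$ has trace $\ell_wb\ne0$. A nonzero $\delta_w$ is therefore not in $\F$, and $\{1,\delta_w\}$ extends to an $\F$-basis of $\K_w$. By \eqref{eq:tensor}, the products $\delta_{x,1}\delta_{y,2}\delta_{z,3}$ in \eqref{eq:expand} are distinct members of a $\K_0$-basis of $\K$. Their coefficients lie in $\K_0$, so the sum is nonzero as soon as one coefficient is.

Suppose (S2) fails at $(x,y,z)$. The $\chi$ with $\chi(x+y-z)=1$ form a proper subgroup, so $\omega_\chi(i,j,k)\ne0$ with probability at least $1/2$. A triple that violates (S1) is always detected by one of the first two checks. This verifies both hypotheses.
\end{proof}

We now locate the addition table of $G$ inside the code. For $w\in G\times[3]$, let $e_w\in\Z_n$ be congruent to $1$ modulo $\ell_w$ and to $0$ modulo $n/\ell_w$. These elements are distinct.

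\begin{claim}\label{clm:table}
Let $x,y,z\in G$ and $(i,j,k)=(e_{x,1},e_{y,2},e_{z,3})$. Then $\Tr(cM_{ijk})\in\cC(S)$ for all $c\in\K$ if and only if $x+y=z$.
\end{claim}

\begin{proof}
Every ordering of $(i,j,k)$ satisfies (S1). For any $i',j'\in\{i,j,k\}$ we have
\[
X_1(i',j')\subseteq\{x\},\qquad X_2(i',j')\subseteq\{y\},\qquad X_3(i',j')\subseteq\{z\}.
\]
So if $x+y=z$, all six orderings lie in $S$. On the other hand, $X_1(i,j)=\{x\}$, $X_2(j,k)=\{y\}$ and $X_3(k,i)=\{z\}$. So if $x+y\ne z$, then $(i,j,k)\notin S$. The claim follows from Lemma~\ref{lem:monomial}.
\end{proof}

\begin{claim}\label{clm:lower}
The code $\cC(S)$ is not $t$-formally characterized.
\end{claim}

\begin{proof}
Suppose it is, with forms $L_1,\dots,L_t$ and subspace $V$. The image of $(L_1,\dots,L_t)$ is a $\K$-subspace of $\K^t$, so it is spanned by $t$ vectors $\lambda_1,\dots,\lambda_t$. Thus $f\in\cC(S)$ if and only if $f(\sum_aX_a\lambda_a)\in V$ for all $X\in\K^t$.

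Let $i,j,k\in\{0,\dots,n-1\}$ be distinct. By Proposition~\ref{prop:dual}, we have $\Tr(cM_{ijk})\in\cC(S)$ for all $c\in\K$ if and only if the vector
\[
M_{ijk}\Big(\sum_aX_a\lambda_a\Big)=\sum_{a_1,a_2,a_3\in[t]}X_{a_1}^{q^i}X_{a_2}^{q^j}X_{a_3}^{q^k}\cdot
\sigma^i(\lambda_{a_1})*\sigma^j(\lambda_{a_2})*\sigma^k(\lambda_{a_3})
\]
lies in $V_\K$ for all $X\in\K^t$. The monomials in this sum are distinct, since the base-$q$ digits of their exponents determine $(a_1,a_2,a_3)$. Each exponent is at most $q^i+q^j+q^k\le q^n-1$, so the monomials are linearly independent as functions on $\K^t$. The condition is therefore equivalent to
\begin{equation}\label{eq:span}
\sigma^i(\lambda_{a_1})*\sigma^j(\lambda_{a_2})*\sigma^k(\lambda_{a_3})\in V_\K\qquad\text{for all }a_1,a_2,a_3\in[t].
\end{equation}

Let $\Lambda=(\lambda_1,\dots,\lambda_t)\in(\K^t)^t=\K^{t^2}$, and put
\[
\alpha(x)=\sigma^{e_{x,1}}(\Lambda),\qquad\beta(y)=\sigma^{e_{y,2}}(\Lambda),\qquad\gamma(z)=\sigma^{e_{z,3}}(\Lambda).
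\]
Define a $\K$-trilinear map from $((\K^t)^t)^3$ to $(\K^t/V_\K)^{t^3}$ by
\[
T(u,v,w)=\big(u_{a_1}*v_{a_2}*w_{a_3}\bmod V_\K\big)_{a_1,a_2,a_3\in[t]} .
\]
By \eqref{eq:span} and Claim~\ref{clm:table}, $T(\alpha(x),\beta(y),\gamma(z))=0$ if and only if $x+y=z$. This is a $t^2$-dimensional representation of addition in $G$, contrary to the choice of $G$.
\end{proof}

Claims~\ref{clm:test} and~\ref{clm:lower} together prove Theorem~\ref{thm:main}. \qed

\section{Codes over extensions of prime degree}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Let $S$ be the shift-invariant set of triples in $\Z_n^3$ in which some two entries differ by $\pm1$. Let $\zeta$ generate $\K$ over $\F$, and consider
\[
\omega(i_1,i_2,i_3)=\prod_{a,b\in[3],\ a\ne b}\big(\sigma^{i_a}(\zeta)-\sigma^{i_b}(\zeta^q)\big).
\]
The factor indexed by $(a,b)$ vanishes exactly when $i_a=i_b+1$. So $\omega$ is a check of size $64$ whose zero set is $S$. By Lemma~\ref{lem:tester}, the code $\cC=\cC(S)$ is locally testable with parameters depending only on $q$.

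Suppose $\cC=\RM(d)+\cC'$. Since $n\ge7$, the triple $(0,2,4)$ is not in $S$. By Lemma~\ref{lem:monomial}, $\cC$ does not contain $\RM(3)$, and so $d\le2$. The linear map $f\mapsto\hat f$ vanishes on $\RM(2)$, so $\cC'$ and $\cC$ have the same image under it.

For any $c_3,\dots,c_{n-2}\in\K$, Lemma~\ref{lem:monomial} shows that
\[
f=\sum_{j=3}^{n-2}\Tr(c_jM_{0,1,j})
\]
lies in $\cC$. For $3\le j\le n-2$, the only $s$ with $\{s,s+1\}\subseteq\{0,1,j\}$ is $s=0$. Hence \eqref{eq:monomial} gives $\hat f(0,1,j)=c_j$. The image thus has dimension at least $n(n-4)$ over $\F$, and so does $\cC'$.
\end{proof}

\begin{thebibliography}{BFHHL13}

\bibitem[AKKLR05]{AKKLR05} N.~Alon, T.~Kaufman, M.~Krivelevich, S.~Litsyn and D.~Ron. Testing Reed--Muller codes. \emph{IEEE Trans. Inform. Theory} 51, 2005.

\bibitem[BB15]{BB15} A.~Bhattacharyya and A.~Bhowmick. Using higher-order Fourier analysis over general fields. arXiv:1505.00619, 2015.

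\bibitem[BFHHL13]{BFHHL13} A.~Bhattacharyya, E.~Fischer, H.~Hatami, P.~Hatami and S.~Lovett. Every locally characterized affine-invariant property is testable. In \emph{STOC}, 2013.

\bibitem[BGMSS11]{BGMSS11} E.~Ben-Sasson, E.~Grigorescu, G.~Maatouk, A.~Shpilka and M.~Sudan. On sums of locally testable affine invariant properties. In \emph{RANDOM}, 2011. ECCC TR11-079.

\bibitem[BLR93]{BLR93} M.~Blum, M.~Luby and R.~Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. System Sci.} 47, 1993.

\bibitem[BMSS11]{BMSS11} E.~Ben-Sasson, G.~Maatouk, A.~Shpilka and M.~Sudan. Symmetric LDPC codes are not necessarily locally testable. In \emph{CCC}, 2011. ECCC TR10-199.

\bibitem[BRS12]{BRS12} E.~Ben-Sasson, N.~Ron-Zewi and M.~Sudan. Sparse affine-invariant linear codes are locally testable. In \emph{FOCS}, 2012.

\bibitem[CPS21]{CPS21} A.~Chernikov, Y.~Peterzil and S.~Starchenko. Model-theoretic Elekes--Szab\'o for stable and o-minimal hypergraphs. arXiv:2104.02235, 2021.

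\bibitem[CS10]{CS10} E.~Croot and O.~Sisask. A probabilistic technique for finding almost-periods of convolutions. \emph{Geom. Funct. Anal.} 20, 2010.

\bibitem[FK91]{FK91} H.~Furstenberg and Y.~Katznelson. A density version of the Hales--Jewett theorem. \emph{J. Anal. Math.} 57, 1991.

\bibitem[GHIS25]{GHIS25} M.~G\"o\"os, N.~Harms, V.~Imbach and D.~Sokolov. Sign-rank of $k$-Hamming distance is constant. arXiv:2506.12022, 2025.

\bibitem[GKS08]{GKS08} E.~Grigorescu, T.~Kaufman and M.~Sudan. 2-transitivity is insufficient for local testability. In \emph{CCC}, 2008.

\bibitem[GKS12]{GKS12} E.~Grigorescu, T.~Kaufman and M.~Sudan. Succinct representation of codes with applications to testing. \emph{SIAM J. Discrete Math.} 26, 2012.

\bibitem[GS12]{GS12} A.~Guo and M.~Sudan. Some closure features of locally testable affine-invariant properties. ECCC TR12-048, 2012.

\bibitem[KL11]{KL11} T.~Kaufman and S.~Lovett. New extension of the Weil bound for character sums with applications to coding. In \emph{FOCS}, 2011.

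\bibitem[KR06]{KR06} T.~Kaufman and D.~Ron. Testing polynomials over general fields. \emph{SIAM J. Comput.} 36, 2006.

\bibitem[KS08]{KS08} T.~Kaufman and M.~Sudan. Algebraic property testing: the role of invariance. In \emph{STOC}, 2008.

\bibitem[Pol12]{Pol12} D.~H.~J.~Polymath. A new proof of the density Hales--Jewett theorem. \emph{Ann. of Math.} 175, 2012.

\bibitem[RS96]{RS96} R.~Rubinfeld and M.~Sudan. Robust characterizations of polynomials with applications to program testing. \emph{SIAM J. Comput.} 25, 1996.

\bibitem[Sud10]{Sud10} M.~Sudan. Invariance in property testing. In \emph{Property Testing: Current Research and Surveys}, Springer, 2010.

\bibitem[TZ22]{TZ22} J.~Tidor and Y.~Zhao. Testing linear-invariant properties. \emph{SIAM J. Comput.} 51, 2022.

\bibitem[Wal25]{Wal25} E.~Walsberg. Trace definability I: preservation and characterizations. arXiv:2504.05566, 2025.

\bibitem[Wei55]{Wei55} A.~Weil. On algebraic groups of transformations. \emph{Amer. J. Math.} 77, 1955.

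\end{thebibliography}

\end{document}
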